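\documentclass[12pt,a4paper]{amsart}
\usepackage[top=2.5cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\vol}{vol}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQbar}{\overline{\mathbb{Q}}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}{\overline}
\newcommand{\ihalf}{\tfrac{\sqrt{-1}}{2}}

\title[Curves and multiples of curves in abelian varieties]{Curves and multiples of curves in abelian varieties: a short proof}
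\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_1$ and $C_2$ be curves that together generate an abelian variety of dimension at least $3$ in characteristic $0$. Barroero, Dill, and K\"uhne recently described the Zariski closure of the set of pairs $(x,y)\in C_1\times C_2$ in which $y$ is an integer multiple of $x$. We give a short proof of their theorem. A polarization adapted to $C_2$ reduces the essential height bound to an explicit formula, one form of Dyson's lemma bounds both the heights and the degrees of the solutions, and a count of multiplicities reduces arbitrary ground fields to $\IQbar$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two curves in an abelian variety of dimension at least $3$ are not expected to meet. The theory of unlikely intersections predicts that few intersections arise even if one curve is replaced by all of its multiples. The general prediction is due to Zilber \cite{Zil02} and Pink \cite{Pin05}. Here and below, $K$ is an algebraically closed field of characteristic $0$.

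\begin{conjecture}\label{conj:zp}
Let $V$ be an irreducible subvariety of a semiabelian variety over $K$ that lies in no proper algebraic subgroup. Then the points of $V$ that lie in algebraic subgroups of codimension greater than $\dim V$ are not Zariski dense in $V$.
\end{conjecture}

The problem about multiples of curves was posed by Levin for tori \cite[Notes to Chapter 1]{Zan12}. Partial results were obtained by Bays and Habegger \cite{BH15} and Boxall \cite{Box24} for tori, and by Smith \cite{Smi26} for powers of simple abelian varieties. Barroero, Dill, and K\"uhne settled the abelian case \cite[Theorem 1.2]{BDK26}. The purpose of this article is to give a simpler proof of their result, which reads as follows.

\begin{theorem}\label{thm:main}
Let $C_1$ and $C_2$ be irreducible curves in an abelian variety $A$ over $K$ with $\dim A\geq 3$. Suppose that $C_1\cup C_2$ lies in no proper algebraic subgroup of $A$, and put
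\[
\Xi=\bigcup_{n\in\IZ}\Xi_n,\qquad \Xi_n=\{(x,y)\in (C_1\times C_2)(K)\mid nx=y\}.
\]
Each irreducible component of the Zariski closure of $\Xi$ is
\begin{enumerate}
\item[(i)] a point,
\item[(ii)] the graph $(\id_A,[n])(C_1)$ for an integer $n$,
\item[(iii)] a curve $C_1\times\{y_0\}$ with $y_0\in C_2(K)\setminus\{0\}$, or
\item[(iv)] a curve $\{x_0\}\times C_2$ with $x_0\in C_1(K)$.
\end{enumerate}
Apart from $C_1\times\{0\}$, at most two components have type (ii). If type (iii) occurs, then $C_1$ is a component of an algebraic subgroup. If type (iv) occurs, then $C_2$ is one.
\end{theorem}

The proof in \cite{BDK26} first shows that the height of $C_1\times C_2$, measured through the map $(x,y)\mapsto nx-y$, grows like $n^2$. This yields a very small section, which must vanish to high order at the points of $\Xi_n$. Their degrees are therefore bounded, and one concludes with a height bound, Northcott's theorem, and the Mordell--Lang theorem. Alternatively, Theorem \ref{thm:main} can be deduced from the abelian case of Conjecture \ref{conj:zp}, which is the subject of the preprint \cite{Ope26} over $\IQbar$ and extends to $K$ by \cite{BD22}. (See \cite{DO26} for later and more general announcements.) Both \cite{BDK26} and \cite{Ope26} use an equidistribution argument with varying line bundles, the product theorem, and the generalized Vojta--R\'emond inequality. On both routes, the passage from $\IQbar$ to $K$ uses structure theorems from functional transcendence.

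We keep the outline of \cite{BDK26} just described, but need none of these tools. Nor do we use the Zilber--Pink conjecture for curves or a uniform Bogomolov theorem. The main results that we quote are the Mordell--Lang theorem, the Bogomolov conjecture for a single curve, the arithmetic Hodge index theorem for curves, and Yuan's bigness theorem.

Here is a sketch. Section \ref{sec:reductions} reduces Theorem \ref{thm:main} to the assertion that, outside some degenerate cases, $\Xi_n$ consists of torsion points for large $|n|$. The main new step comes in Section \ref{sec:height}. We are free to choose the polarization $L$, and we choose it using the periods of $C_2$. If $C_2$ lies in no proper coset, the arithmetic self-intersection number on $C_1\times C_2$ is then
\begin{equation}\label{eq:intro}
3(\dim A-2)\,(\ol L|_{C_1})^2\,n^4+O(|n|^3).
\end{equation}
Its leading coefficient is positive by the Bogomolov conjecture for $C_1$. This calculation replaces the equidistribution argument. For a curve in its own Jacobian, such heights were computed with Deligne pairings by de Jong \cite{dJ18}.

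In Section \ref{sec:Qbar}, we apply Dyson's lemma at the Galois conjugates of a solution and obtain one inequality \eqref{eq:main} with a parameter $t$. One value of $t$ bounds the height of the solution. This is Vojta's original argument \cite{Voj91}, in the form given by Yuan \cite{Yua25}. Another value of $t$ bounds the degree. The only estimate for derivatives that we need is Cauchy's inequality on a bidisc (Section \ref{sec:schwarz}). Finally, Section \ref{sec:general} treats an arbitrary field $K$ by specializing twice and comparing multiplicities.

We prove all of Theorem \ref{thm:main}. We do not reprove the height inequality for arbitrary pairs $(x,y)$ that serves as an intermediate result in \cite[Proposition 6.2]{BDK26}.

\subsection*{Notations}
Subvarieties are closed. A coset is a translate of an abelian subvariety. We write $B_i$ for the smallest abelian subvariety of $A$ that has a translate containing $C_i$. Thus $C_i$ is a coset if and only if $\dim B_i=1$, and otherwise its stabilizer is finite. Line bundles are written additively. We regard $\IQbar$ as a subfield of $\IC$.

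\section{Reductions}\label{sec:reductions}

In this section, we deduce Theorem \ref{thm:main} from the following statement, whose proof occupies the rest of the article.

\begin{theorem}\label{thm:core}
Let $C_1$ and $C_2$ be irreducible curves in an abelian variety $A$ over $K$ such that
\begin{equation}\label{eq:hyp}
\dim A\geq 3,\qquad \dim B_1\geq 2,\qquad \dim B_2\geq 2,\qquad B_1+B_2=A.
\end{equation}
Then $\Xi_n$ consists of torsion points for all sufficiently large $|n|$.
\end{theorem}

\subsection{The Mordell--Lang theorem}

\begin{theorem}[\cite{Fal94,Hin88}]\label{thm:ML}
Let $V$ be a subvariety of an abelian variety over $K$ and let $\Gamma$ be a group of $K$-points of finite rank. Then $V(K)\cap\Gamma$ is covered by finitely many cosets contained in $V$.
\end{theorem}

In particular, an irreducible curve that is not a coset meets $\Gamma$ in a finite set. The next lemma is a well-known instance of automatic uniformity \cite{Hru01,Sca04}.

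\begin{lemma}\label{lem:translates}
Let $C\subseteq A$ be an irreducible curve that is not a coset. The number of torsion points on $C-a$ is bounded independently of $a\in C(K)$.
\end{lemma}

\begin{proof}
Let $V\subseteq A^2$ be the image of $C^3$ under $(a,b,c)\mapsto(b-a,c-a)$. Its torsion points are covered by finitely many cosets $V_j\subseteq V$. As $\Stab(C)$ is finite, we may assume that $C-a$ contains a torsion point $z\notin\Stab(C)$. Then $C\cap(C-z)$ is finite, so the fiber of $\pr_1\colon V\to A$ over $z$ is a finite union of translates of $C$. It contains no coset of positive dimension. Hence the fiber of each $V_j$ over $z$ is finite. Its cardinality is bounded independently of $z$, because the non-empty fibers of $V_j$ are translates of one another. For every torsion point $z'$ of $C-a$, one of these fibers contains $(z,z')$.
\end{proof}

\subsection{Theorem \ref{thm:core} implies Theorem \ref{thm:main}}

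The degenerate cases and the count of graphs are treated essentially as in \cite[Section 2]{BDK26}. Note that each $\Xi_n$ is either finite or the whole graph $(\id_A,[n])(C_1)$.

Suppose first that $B_1+B_2\neq A$. The image of $C_i$ in $A/(B_1+B_2)$ is a point $z_i$. If two of the sets $\Xi_n$ were non-empty, then $nz_1=z_2$ would hold for two integers $n$. Both $z_i$ would be torsion, contrary to the hypothesis on $C_1\cup C_2$. So $\Xi=\Xi_n$ for some $n$, and the theorem holds. From now on, let $B_1+B_2=A$.

Suppose that $C_1$ is a coset. Let $\pi\colon A\to A/B_1$ be the quotient map and write $\pi(C_1)=\{z_1\}$. As $\dim\pi(B_2)\geq2$, the image $\pi(C_2)$ is a curve and not a coset. For $(x,y)\in\Xi$ we have $\pi(y)\in\IZ z_1$, which leaves finitely many $y$ by Theorem \ref{thm:ML}. Thus every component is a point or a curve $C_1\times\{y_0\}$. A component of the second kind with $y_0\neq0$ meets each $\Xi_n$ in a finite set. Hence $nz_1=\pi(y_0)$ for infinitely many $n$. So $z_1$ is torsion and $C_1$ is a component of an algebraic subgroup.

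Suppose that $C_2$ is a coset. Now let $\pi\colon A\to A/B_2$ and $\pi(C_2)=\{z_2\}$. For $(x,y)\in\Xi_n$ with $n\neq0$, the point $\pi(x)$ lies in the division group of $\IZ z_2$. As before, this leaves finitely many $x$. Thus every component is a point, $C_1\times\{0\}$, or a curve $\{x_0\}\times C_2$. In the last case $n\pi(x_0)=z_2$ for infinitely many $n$. So $z_2$ is torsion and $C_2$ is a component of an algebraic subgroup.

In the remaining case, \eqref{eq:hyp} holds. By Theorems \ref{thm:core} and \ref{thm:ML}, the set $\Xi$ is the union of a finite set and finitely many $\Xi_n$. Only types (i) and (ii) occur. If non-zero integers $n$ and $n'$ both give graphs, then $[n]C_1=C_2=[n']C_1$, and by induction $[n^j]C_1=[n'^j]C_1$ for all $j\geq1$. Degrees with respect to a polarization satisfy
\[
\deg([m]C_1)=\frac{m^2\deg C_1}{\#(\Stab(C_1)\cap A[m])}\qquad(m\neq0).
\]
The denominator is bounded, so letting $j\to\infty$ gives $n'=\pm n$. \qed

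\section{Geometry}\label{sec:geometry}

Let $X=Y_1\times Y_2$ be a product of smooth projective irreducible curves over $K$, where $Y_1$ has genus $g_1\geq1$. We write $\omega_i$ for the canonical bundle of $Y_i$ and $F_i$ for the numerical class of a fiber of $\pr_i$.

\subsection{Indices and leading coefficients}\label{subsec:indices}

Fix an integer $q\geq1$. Let $p=(x,y)\in X(K)$, and let $u$ and $w$ be local parameters at $x$ and $y$. The \emph{exponents} of a non-zero series $f=\sum a_{ij}u^iw^j$ are the pairs $(i,j)$ with $a_{ij}\neq0$. Its \emph{index} $\tau_p(f)$ is the minimum of $i+qj$ over all exponents. The index is additive on products. Through local equations, it defines an index $\tau_p(Z)$ for effective divisors $Z$. Local intersection numbers satisfy
\begin{equation}\label{eq:local}
\dim_K K[[u,w]]/(f,f')\geq \tau_p(f)\tau_p(f')/q.
\end{equation}
Indeed, substituting $w^q$ for $w$ multiplies the left-hand side by $q$ and turns indices into ordinary multiplicities.

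Let $s$ be a non-zero section of a line bundle $M$, and write $s=fe$ with a local generator $e$ at $p$. An exponent $(i,j)$ of $f$ is \emph{minimal} if there is no other exponent $(i',j')$ with $i'\leq i$ and $j'\leq j$. Any exponent that realizes the index is minimal. For a minimal exponent, $s\equiv a_{ij}u^iw^je$ modulo $(u^{i+1},w^{j+1})$. Therefore the \emph{leading coefficient}
\begin{equation}\label{eq:leading}
a_{ij}\,e(p)\otimes du^{\otimes i}\otimes dw^{\otimes j}\in M_p\otimes\omega_{1,x}^{\otimes i}\otimes\omega_{2,y}^{\otimes j}
\end{equation}
is a non-zero vector that does not depend on $u$, $w$, and $e$. Subscripts denote fibers here.

\subsection{Dyson's lemma}

We need a variant of Vojta's form \cite{Voj89} of Dyson's lemma. The idea of arguing one component at a time goes back to Viola \cite{Vio85}.

\begin{lemma}\label{lem:dyson}
Let $Z$ be an effective divisor on $X$ with $a=Z\cdot F_2>0$ and $b=Z\cdot F_1>0$. Let $p_1,\dots,p_D\in X(K)$ have distinct first coordinates and distinct second coordinates. Put $\theta=Z^2/D+2g_1b^2$. Then $\theta\geq 0$, and for some $l$ we have
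\[
\tau_{p_l}(Z)\leq\sqrt{q\theta}+\theta/b+q\theta/a.
\]
\end{lemma}

\begin{proof}
Write $\tau_l=\tau_{p_l}$. Let $\alpha_l$ and $\beta_l$ be the multiplicities in $Z$ of the fibers of $\pr_1$ and $\pr_2$ through $p_l$, and let $Z'$ be obtained by removing all these fibers. Then
\begin{equation}\label{eq:split}
\tau_l(Z)=\tau_l(Z')+\alpha_l+q\beta_l.
\end{equation}
The sums $\alpha=\sum\alpha_l$ and $\beta=\sum\beta_l$ satisfy $\alpha\leq a$ and $\beta\leq b$, so
\begin{equation}\label{eq:fibers}
Z'^2=Z^2-2\alpha b-2\beta a+2\alpha\beta\leq Z^2-\alpha b-\beta a.
\end{equation}

Write $Z'=\sum m_WW$ with prime divisors $W$. For $W\neq W'$, inequality \eqref{eq:local} gives $\sum_l\tau_l(W)\tau_l(W')/q\leq W\cdot W'$. We claim that
\begin{equation}\label{eq:self}
\sum_l\tau_l(W)^2/q\leq W^2+(2g_1-2+D)\,W\cdot F_1.
\end{equation}
If $W$ is a fiber, it contains no $p_l$ and this is clear. Otherwise, the derivatives along $Y_1$ of local equations $f$ of $W$ define a section of $(\caO(W)+\pr_1^*\omega_1)|_W$. This section is non-zero because $W\to Y_2$ is generically \'etale. As $\tau_l(\partial f/\partial u)\geq\tau_l(f)-1$, counting its zeros with \eqref{eq:local} gives
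\[
\sum_l\tau_l(W)(\tau_l(W)-1)/q\leq W^2+(2g_1-2)\,W\cdot F_1.
\]
Moreover $\tau_l(W)/q\leq W\cdot F_1$ by \eqref{eq:local}, and \eqref{eq:self} follows.

Now sum over all pairs of components. Since $\sum m_W^2\,(W\cdot F_1)\leq(Z'\cdot F_1)^2\leq b^2$, we obtain from \eqref{eq:fibers} that
\[
\sum_l\bigl(\tau_l(Z')^2/q+b\alpha_l+a\beta_l\bigr)\leq Z^2+(2g_1-2+D)b^2\leq D\theta.
\]
One of the $D$ summands is at most $\theta$, and we conclude by \eqref{eq:split}.
\end{proof}

\section{Arithmetic}\label{sec:arithmetic}

This section collects the standard facts from Arakelov theory that we use. Varieties are smooth, projective, and geometrically connected over a number field $k\subseteq\IQbar$.

\subsection{Metrized line bundles and heights}

For a place $v$ of $k$, let $\IC_v$ be the completed algebraic closure of $k_v$, with the absolute value that extends the usual one on $\IQ$. Put $\delta_v=[k_v:\IQ_v]/[k:\IQ]$. A \emph{metrized line bundle} $\ol M$ on a variety $V$ is a line bundle with an integrable adelic metric in the sense of Zhang \cite{Zha95}. In particular, the metric at each finite place is a uniform limit of model metrics, and at almost all places it comes from one fixed model. We call $\ol M$ \emph{nef} if it is a uniform limit of metrized line bundles induced by nef hermitian $\IQ$-line bundles on models. Identities between metrized line bundles are understood in $\widehat{\Pic}(V)\otimes\IQ$.

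If $k'/k$ is finite, $p\in V(k')$, and $\lambda$ is a non-zero vector in the fiber $M_p$, then
\begin{equation}\label{eq:height}
h_{\ol M}(p)=-\sum_v\frac{\delta_v}{[k':k]}\sum_{\sigma\colon k'\to\IC_v}\log\Vert\sigma\lambda\Vert_v,
\end{equation}
where $\sigma$ runs over the $k$-embeddings. For a non-zero $s\in H^0(V,M)$, we write
\[
\log\Vert s\Vert=\sum_v\delta_v\log\sup_{V(\IC_v)}\Vert s\Vert_v.
\]

\subsection{Arithmetic intersection numbers}

We divide arithmetic intersection numbers by $[k:\IQ]$. They are non-negative if all factors are nef. The Hodge index theorem of Faltings and Hriljac, in its adelic form \cite{YZ17}, says that on a curve
\begin{equation}\label{eq:hodge}
\deg M=0\quad\Longrightarrow\quad\ol M^2\leq0.
\end{equation}

Let $Y$ be a curve. The Deligne pairing assigns to metrized line bundles $\ol M$ and $\ol M'$ on $V\times Y$ a metrized line bundle $\langle\ol M,\ol M'\rangle$ on $V$; see \cite[Section 3]{dJ18} or \cite[Chapter 4]{YZ26}. It is bilinear and commutes with base change in $V$. Its Chern class is the integral of $c_1(M)\wedge c_1(M')$ along $Y(\IC)$. If $V$ is a curve carrying a metrized line bundle $\ol N$, and $M$ has degree $d$ on the fibers of $\pr_1$, then
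\begin{equation}\label{eq:projection}
\pr_1^*\ol N\cdot\ol M\cdot\ol M'=\ol N\cdot\langle\ol M,\ol M'\rangle,
\qquad
(\pr_1^*\ol N)^2\cdot\ol M=d\,\ol N^2.
\end{equation}

\subsection{Minkowski's theorem}

\begin{lemma}\label{lem:minkowski}
Let $\ol E$ and $\ol F$ be nef metrized $\IQ$-line bundles on a surface such that $E-F$ is big, and let
\[
\gamma<\frac{\ol E^3-3\,\ol E^2\cdot\ol F}{3\vol(E-F)}.
\]
Then there are an integer $m\geq1$, as divisible as we wish, and a non-zero section $s$ of $m(E-F)$ with $\log\Vert s\Vert\leq-\gamma m$.
\end{lemma}

\begin{proof}
After approximating and scaling, we may assume that $\ol E$ and $\ol F$ are nef hermitian line bundles on a model. The integral sections of $m(\ol E-\ol F)$ form a lattice of rank
\[
r_m=[k:\IQ]\vol(E-F)\,m^2/2+o(m^2).
\]
Let $e^{\chi_m}$ be the volume of the unit ball of the supremum norm divided by the covolume of this lattice. Yuan's theorem \cite[Theorem 2.2]{Yua08} (for the nef case, see \cite[Section 2.4]{Yua25}) states that
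\[
\chi_m\geq[k:\IQ](\ol E^3-3\,\ol E^2\cdot\ol F)\,m^3/6+o(m^3).
\]
Minkowski's first theorem gives a non-zero $s$ with $\log\Vert s\Vert\leq\log2-\chi_m/r_m$.
\end{proof}

\subsection{Canonical metrics on abelian varieties}

We call a metrized $\IQ$-line bundle $\ol L$ on an abelian variety \emph{canonical} if $[2]^*\ol L=4\ol L$. Every symmetric $\IQ$-line bundle has a unique canonical extension, which is nef if the bundle is ample \cite[Section 2]{Zha95}. The associated height is the N\'eron--Tate height. Linear combinations of canonical bundles are canonical, and so are their pullbacks under homomorphisms. A symmetric $\IQ$-line bundle is determined by its Chern class. Hence \emph{identities between canonical bundles can be checked on Chern classes}.

We use the Bogomolov conjecture in the following form, which is equivalent to the usual one by \cite[Theorem 1.10]{Zha95}.

\begin{theorem}[\cite{Ull98,Zha98}]\label{thm:bogomolov}
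Let $\ol L$ be canonical with $L$ ample, and let $f$ be the normalization map of a geometrically irreducible curve that is not a coset. Then $(f^*\ol L)^2>0$.
\end{theorem}

\section{A lower height bound}\label{sec:height}

In Sections \ref{sec:height} to \ref{sec:schwarz}, we assume \eqref{eq:hyp} and $K=\IQbar$. Let $f_i\colon Y_i\to A$ be the normalization of $C_i$ and let $X=Y_1\times Y_2$. We take $k$ large enough for these data and the choices in this section to be defined over it.

Let $\varphi_n\colon A^2\to A$ be the map $(x,y)\mapsto nx-y$. An ample symmetric $\IQ$-line bundle $L$ on $A$, with its canonical metric, gives rise to the following bundles on $X$:
\[
\ol H_i=\pr_i^*f_i^*\ol L,\qquad \ol L_n=(f_1\times f_2)^*\varphi_n^*\ol L,\qquad \ol P=\ol L_1-\ol H_1-\ol H_2.
\]
The bundles $\ol H_i$ and $\ol L_n$ are nef. Comparing Chern classes on $A^2$ shows that
\[
\ol L_n=n^2\ol H_1+n\ol P+\ol H_2.
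\]
Put $d_i=\deg f_i^*L$. As $P$ has degree $0$ on the fibers of both projections, we have $H_i^2=H_i\cdot P=0$ and $H_1\cdot H_2=d_1d_2$. By \eqref{eq:projection},
\begin{equation}\label{eq:vanishing}
\ol H_1^3=\ol H_1^2\cdot\ol P=0.
\end{equation}
Consequently,
\begin{equation}\label{eq:expansion}
\ol L_n^3=3\mu n^4+O(|n|^3),\qquad\text{where }\mu=\ol H_1^2\cdot\ol H_2+\ol H_1\cdot\ol P^2.
\end{equation}

\begin{proposition}\label{prop:height}
There is an ample symmetric line bundle $L$ on $A$ for which $\mu>0$ and $0\leq-P^2\leq d_1d_2$.
\end{proposition}

\begin{proof}
The assertions are homogeneous in $L$, so a $\IQ$-line bundle suffices. Put $B=B_2$ and $r=\dim B\geq2$. Let $\pi\colon A\to A/B$ be the quotient map, and choose a homomorphism $\psi\colon A\to B$ whose restriction to $B$ is an isogeny. Then $(\psi,\pi)$ is an isogeny and $\pi\circ f_2$ is constant.

\emph{Choice of $L$.} The image of $\psi\circ f_2$ lies in no proper coset of $B$, so pullback to $Y_2$ is injective on holomorphic $1$-forms. Choose a basis $dz_1,\dots,dz_r$ of these forms on $B(\IC)$ whose pullbacks $\eta_1,\dots,\eta_r$ are orthonormal for the product $\ihalf\int_{Y_2(\IC)}\eta\wedge\ol{\eta'}$. Write $dz_j=dx_j+\sqrt{-1}\,dy_j$. The cup product on $Y_2$ induces an alternating form on $H^1(B(\IC),\IQ)$. By orthonormality and the relations $\eta_j\wedge\eta_l=0$, the $dx_j$ and $dy_j$ are a symplectic basis for it over $\IR$. The bivector
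\[
\sum_j dx_j\wedge dy_j=\ihalf\sum_jdz_j\wedge d\ol z_j
\]
is the same for all symplectic bases, and hence is rational. It is also a positive $(1,1)$-form. So it is the Chern class of an ample symmetric $\IQ$-line bundle $L'$ on $B$. Let $L''$ be any ample symmetric line bundle on $A/B$, and set
\[
L=\psi^*L'+\pi^*L''.
\]
This bundle is ample, and $d_2=r$.

\emph{A formula for $\mu$.} Let $\ol Q$ be the pullback of $\varphi_1^*\ol L-\pr_1^*\ol L-\pr_2^*\ol L$ to $A\times Y_2$, so that $\ol P=(f_1\times\id)^*\ol Q$. Comparing Chern classes on $A^2$ gives $([2]\times\id)^*\ol Q=2\ol Q$. By bilinearity and base change, the Deligne pairing $\langle\ol Q,\ol Q\rangle$ on $A$ is therefore canonical. Let us write $dz_j$ also for $\psi^*dz_j$. As $\pi\circ f_2$ is constant,
\[
c_1(Q)=-\ihalf\sum_j(dz_j\wedge\ol\eta_j+\eta_j\wedge d\ol z_j),
\]
and hence
\[
c_1(Q)^2=-2\sum_{j,l}\bigl(\ihalf\, dz_j\wedge d\ol z_l\bigr)\wedge\bigl(\ihalf\,\eta_l\wedge\ol\eta_j\bigr).
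\]
The integral of this form along $Y_2(\IC)$ is $-2c_1(\psi^*L')$. We conclude that
\[
\langle\ol Q,\ol Q\rangle=-2\psi^*\ol L'.
\]
In particular, $-P^2=2\deg f_1^*\psi^*L'$ lies between $0$ and $2d_1\leq d_1d_2$. Moreover, \eqref{eq:projection} gives
\begin{equation}\label{eq:mu}
\mu=f_1^*\ol L\cdot f_1^*\ol M,\qquad\text{where }\ol M=r\ol L-2\psi^*\ol L'=(r-2)\psi^*\ol L'+r\pi^*\ol L''.
\end{equation}

\emph{Positivity.} The bundle $\ol M$ is nef, and we claim that $d=\deg f_1^*M$ is positive. If $r\geq3$, then $M$ is ample. If $r=2$, then $B\neq A=B_1+B$, so $\pi\circ f_1$ is not constant. This proves the claim. Now apply \eqref{eq:hodge} to $f_1^*(d\ol L-d_1\ol M)$. With Theorem \ref{thm:bogomolov}, we get
\[
2dd_1\mu\geq d^2(f_1^*\ol L)^2+d_1^2(f_1^*\ol M)^2>0.\qedhere
\]
\end{proof}

If $B_2=A$, then \eqref{eq:expansion} and \eqref{eq:mu} give the formula \eqref{eq:intro} from the introduction.

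\section{Proof of Theorem \ref{thm:core} for \texorpdfstring{$K=\IQbar$}{K = Qbar}}\label{sec:Qbar}

\subsection{Setup}

Fix $L$ as in Proposition \ref{prop:height}. For $x\in Y_i(\IQbar)$, we write $h(x)=h_{\ol L}(f_i(x))\geq0$. Define $t_0\in[0,1)$ by $P^2=-2d_1d_2t_0^2$. For a rational number $t\in(t_0,1]$ and an integer $n\neq0$, put
\begin{equation}\label{eq:N}
\ol N_{n,t}=tn^2\ol H_1+t\ol H_2+n\ol P=\ol L_n-(1-t)(n^2\ol H_1+\ol H_2).
\end{equation}
Its geometric intersection numbers are
\begin{equation}\label{eq:degrees}
N_{n,t}^2=2d_1d_2n^2(t^2-t_0^2),\qquad N_{n,t}\cdot F_2=tn^2d_1,\qquad N_{n,t}\cdot F_1=td_2.
\end{equation}
Constants may depend on $k$, $A$, $C_1$, $C_2$, and $\ol L$. Any other dependence is indicated.

\subsection{Construction of a small section}

\begin{lemma}\label{lem:section}
For each $t$ there is a real number $\kappa_t$, with $\kappa_1>0$, such that the following holds for all large $|n|$. There are an integer $m\geq1$ with $mt\in\IZ$ and a non-zero section $s$ of $mN_{n,t}$ with $\log\Vert s\Vert\leq-\kappa_tmn^2$.
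\end{lemma}

\begin{proof}
By \eqref{eq:degrees} and Riemann--Roch, $\vol(N_{n,t})\geq N_{n,t}^2>0$. The first inequality is an equality for the nef bundle $N_{n,1}=L_n$. Apply Lemma \ref{lem:minkowski} to the difference on the right of \eqref{eq:N}. By \eqref{eq:vanishing}, the numerator there is $O(n^4)$, so the quotient is $O_t(n^2)$. For $t=1$, the quotient is $\ol L_n^3/(3L_n^2)$. This is asymptotic to a positive multiple of $n^2$ by \eqref{eq:expansion} and Proposition \ref{prop:height}.
\end{proof}

\subsection{A height inequality}

A small section bounds the height of a point from below, with an error governed by its vanishing there. The following statement of this principle is proved in Section \ref{sec:schwarz}.

\begin{lemma}\label{lem:schwarz}
For every $\varepsilon>0$ there is a constant $c_1(\varepsilon)>0$ with the following property. Let $\ol M=a_1\ol H_1+a_2\ol H_2+a_3\ol P$ with $a_l\in\IZ$, let $s$ be a non-zero section of $M$, and let $(i,j)$ be a minimal exponent of $s$ at $p=(x,y)\in X(\IQbar)$. Then
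\[
h_{\ol M}(p)\geq-\log\Vert s\Vert-\varepsilon\sum_l|a_l|-c_1(\varepsilon)\bigl(i(h(x)+1)+j(h(y)+1)\bigr).
\]
\end{lemma}

\begin{proposition}\label{prop:main}
For every $\varepsilon>0$ there is a constant $c_2(\varepsilon)>0$ with the following property. Let $t\in(t_0,1]$ be rational and let $|n|$ be large in terms of $t$. If $(x,y)\in X(\IQbar)$ satisfies $nf_1(x)=f_2(y)$ and $D=[k(f_2(y)):k]$, then
\begin{equation}\label{eq:main}
\kappa_t+2(1-t)h(x)\leq3\varepsilon+c_2(\varepsilon)\,(h(x)+1)\sqrt{\frac{t-t_0}{D}+\frac1{n^2}}.
\end{equation}
\end{proposition}

\begin{proof}
Take $m$ and $s$ from Lemma \ref{lem:section}. Choose $D$ conjugates of $(x,y)$ over $k$ on which $f_2\circ\pr_2$ takes distinct values. They all satisfy the same equation as $(x,y)$, so their first coordinates are distinct as well. Apply Lemma \ref{lem:dyson} to these points, to $Z=\operatorname{div}(s)$, and to $q=n^2$. Put $\xi=(t-t_0)/D+1/n^2\leq2$. By \eqref{eq:degrees} and $t^2-t_0^2\leq2t(t-t_0)$, we have
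\[
a=mtn^2d_1,\qquad b=mtd_2,\qquad\theta\ll m^2n^2t\xi.
\]
Hence, at one of the conjugates $p$, the section $s$ has a minimal exponent $(i,j)$ with
\[
i+n^2j\ll mn^2\sqrt\xi.
\]
The implied constants do not depend on $t$.

Heights are invariant under conjugation. We have $h(y)=n^2h(x)$ and $h_{\ol L_n}(p)=0$, so $h_{m\ol N_{n,t}}(p)=-2(1-t)mn^2h(x)$ by \eqref{eq:N}. Lemma \ref{lem:schwarz} now gives
\[
-2(1-t)mn^2h(x)\geq\kappa_tmn^2-3\varepsilon mn^2-c_1(\varepsilon)(i+n^2j)(h(x)+1).
\]
Dividing by $mn^2$ yields \eqref{eq:main}.
\end{proof}

\subsection{Conclusion}

Consider all solutions $(x,y)$ of $nf_1(x)=f_2(y)$ with $|n|$ large.

First take $\varepsilon=1$, and fix $t<1$ so close to $t_0$ that $c_2(1)\sqrt{t-t_0}<1-t$. For large $|n|$, the right-hand side of \eqref{eq:main} is at most $3+(1-t)(h(x)+1)$. Therefore
\[
h(x)\leq h_0:=(4-\kappa_t)/(1-t).
\]
Next take $t=1$ and $\varepsilon=\kappa_1/6$. Then \eqref{eq:main} gives
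\[
0<\kappa_1/2\leq c_2(\varepsilon)(h_0+1)\sqrt{1/D+1/n^2}.
\]
So $D$ is bounded once $|n|$ is large.

Put $z=f_1(x)$. If $z'$ is conjugate to $z$ over $k(nz)$, then $z'-z$ is a torsion point on $C_1-z$. By Lemma \ref{lem:translates}, the degree $[k(z):k(nz)]$ is bounded. Since $[k(nz):k]=D$, the point $z$ has bounded degree and bounded height. By Northcott's theorem, it lies in a finite set that does not depend on $n$. For each non-torsion $z$ in this set, Theorem \ref{thm:ML} leaves only finitely many $n$ with $nz\in C_2$. Hence $z$ and $nz$ are torsion for all large $|n|$. \qed

\section{A uniform Schwarz estimate}\label{sec:schwarz}

We prove Lemma \ref{lem:schwarz}. Estimates of this kind are a standard part of Vojta's method. Hensel's lemma plays the role here that Eisenstein's theorem plays in \cite{Bom90}.

\subsection{Bidiscs}

Fix adelic metrics on $\omega_1$ and $\omega_2$, and give the tangent bundles the dual metrics. Write $\ol M_1,\ol M_2,\ol M_3$ for $\ol H_1,\ol H_2,\ol P$. Choose a finite set $\Sigma$ of places, including the archimedean ones, outside which the $Y_i$ have smooth projective models and all these metrics are induced by the relative canonical bundles and by line bundles on the product of the models.

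\begin{lemma}\label{lem:discs}
Let $\varepsilon>0$. There are $\rho_v\in(0,1]$, with $\rho_v=1$ for $v\notin\Sigma$, such that the following holds. For every $v$ and every $p\in X(\IC_v)$, there are analytic maps $\gamma_i$ from the open unit disc of $\IC_v$ to $Y_i$ such that $\gamma=\gamma_1\times\gamma_2$ sends the origin to $p$ and
\begin{enumerate}
\item[(i)] $\Vert\gamma_i'(0)\Vert_v\geq\rho_v$ for $i=1,2$;
\item[(ii)] each $\gamma^*M_l$ has a nowhere vanishing section $e_l$ such that $\log\Vert e_l\Vert_v$ is constant if $v\notin\Sigma$, and varies by at most $\varepsilon$ if $v\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\notin\Sigma$, parametrize the residue discs of the two coordinates of $p$ and take local generators on the model. For archimedean $v$, take small discs in finitely many coordinate charts, and use compactness and the continuity of the metrics.

Let $v\in\Sigma$ be finite. Embed $Y_i$ in some $\IP^N$ and fix equations with integral coefficients. A point $x\in Y_i(\IC_v)$ has integral coordinates in one of the standard affine charts. On this affine curve, the Jacobian minors of size $N-1$ generate the unit ideal. So one of them has a value $\Delta$ at $x$ with $|\Delta|_v$ bounded below by a positive constant independent of $x$. Move the coordinate that does not occur in this minor by $\Delta^2u$. By Hensel's lemma, the other coordinates along $Y_i$ become power series in $u$ with integral coefficients. This gives a map $\gamma_i$ with $\Vert\gamma_i'(0)\Vert_v$ uniformly bounded below and with $\gamma_i(u)$ at distance at most $|u|_v$ from $x$.

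Now approximate the logarithm of the metric of each $M_l$ within $\varepsilon/2$ by that of a model metric. Choose a projective model of $X$ on which these model metrics are defined and to which each $M_l$ extends. Morphisms of projective varieties are Lipschitz for the $v$-adic chordal distance. Hence points of $X(\IC_v)$ closer than some fixed distance have the same reduction on this model. Replace $\gamma_i(u)$ by $\gamma_i(cu)$ for a small $c\neq0$ independent of $p$, so that the image of $\gamma$ reduces to one point. Let $e_l$ be a local generator at that point. A nowhere vanishing analytic function on a non-archimedean bidisc has constant absolute value. So $e_l$ has constant norm for the model metric, and (ii) follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:schwarz}}

Let $\lambda$ be the leading coefficient \eqref{eq:leading} of $s$ at $p$ for the exponent $(i,j)$. It is defined over $k(p)$. Fix $v$ and a $k$-embedding $\sigma\colon k(p)\to\IC_v$, and apply Lemma \ref{lem:discs} to $\sigma p$. Put $\varepsilon_v=\varepsilon$ for $v\in\Sigma$ and $\varepsilon_v=0$ otherwise. Write $\gamma^*s=f(u,w)\,e$ with $e=\bigotimes_le_l^{\otimes a_l}$. By (ii),
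\[
\log\sup|f|_v+\log\Vert e(0,0)\Vert_v\leq\log\sup\Vert s\Vert_v+\varepsilon_v\sum_l|a_l|.
\]
By Cauchy's inequality, the coefficient of $u^iw^j$ in $f$ has absolute value at most $\sup|f|_v$. By (i), the covectors $du$ and $dw$ have norm at most $\rho_v^{-1}$ at the origin. We may compute $\sigma\lambda$ with these parameters and this generator, and so
\[
\log\Vert\sigma\lambda\Vert_v\leq\log\sup\Vert s\Vert_v+\varepsilon_v\sum_l|a_l|-(i+j)\log\rho_v.
\]
Summing as in \eqref{eq:height}, we find
\[
h_{\ol M}(p)+ih_{\ol\omega_1}(x)+jh_{\ol\omega_2}(y)\geq-\log\Vert s\Vert-\varepsilon\sum_{v\in\Sigma}\delta_v\sum_l|a_l|+(i+j)\sum_{v\in\Sigma}\delta_v\log\rho_v.
\]
As $f_1^*L$ and $f_2^*L$ are ample, both $h_{\ol\omega_1}$ and $h_{\ol\omega_2}$ are $O(h+1)$. The set $\Sigma$ does not depend on $\varepsilon$, so the lemma follows on rescaling $\varepsilon$. \qed

\section{Proof of Theorem \ref{thm:core}}\label{sec:general}

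Let $K$ be arbitrary. We specialize twice. The first specialization bounds the degrees of the solutions, and this bound allows us to choose a second one that loses no information.

\subsection{Setup}

Let $f_i\colon Y_i\to A$ again be the normalizations, and let $X=Y_1\times Y_2$. We call a point of $X$ \emph{torsion} if its image in $A^2$ is torsion. By Theorem \ref{thm:ML}, the set $T$ of torsion points in $X(K)$ is finite.

Choose a finitely generated ring $R\subseteq K$ over which $A$ extends to an abelian scheme with a basis of invariant $1$-forms, the $Y_i$ extend to smooth projective curves with geometrically connected fibers, the $f_i$ extend to morphisms, and the points of $T$ extend to sections. We keep the same letters for these extensions, and put $S=\Spec(R\otimes\IQ)$. The conditions on $B_1$ and $B_2$ in \eqref{eq:hyp} say that, on invariant $1$-forms, each $f_i^*$ has rank at least $2$ and $(f_1^*,f_2^*)$ is injective. After localizing $R$, we may therefore assume that \eqref{eq:hyp} holds in every fiber over $S$, and also that $S$ is regular. By Noether normalization, after inverting an integer $N$, the ring $R$ is finite over a polynomial ring $\IZ[1/N][U_1,\dots,U_d]$. Let $F$ be the fraction field of $R$.

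Let $Z_n\subseteq X$ be the closed $S$-subscheme defined by $nf_1(x)=f_2(y)$. We have to show that $Z_n(K)\subseteq T$ for large $|n|$. Let $s$ be a closed point of $S$. By Section \ref{sec:Qbar}, for $|n|$ large in terms of $s$, the fiber $Z_{n,s}$ is supported on the finite set of torsion points of $X_s$.

\subsection{Multiplicities}

Let $p=(x,y)$ be a point of a geometric fiber of $X\to S$, with values in a field $\Omega$, and let $u$ and $w$ be local parameters at $x$ and $y$. Pull back the basis of invariant forms by $f_1$ and $f_2$. Let $\ell_1(u)$ and $\ell_2(w)$ be the vectors of their formal primitives without constant term. For $\lambda\in\Omega$, put
\[
e(p,\lambda)=\dim_\Omega\Omega[[u,w]]/I,
\]
where $I$ is generated by the entries of $\lambda\ell_1(u)-\ell_2(w)$. The formal logarithm identifies the formal group of an abelian variety in characteristic $0$ with an additive group. So if $p$ lies on $Z_n$, then $e(p,n)$ is the length at $p$ of the fiber of $Z_n$.

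By Nakayama's lemma, $e(p,\lambda)\geq j$ if and only if $I+(u,w)^j$ has colength at least $j$. This is a rank condition on $\lambda$ and finitely many Taylor coefficients, and these coefficients are regular functions of $p$ in local \'etale coordinates. Hence $e$ is upper semicontinuous on $X\times_S\IA^1_S$. The descending chain of closed sets $\{e\geq j\}$ stabilizes, so \emph{the finite values of $e$ are bounded}.

Let $s\in S$ be closed, with residue field $k(s)$. As $S$ is regular, some valuation ring of $F$ with residue field $k(s)$ dominates $\caO_{S,s}$. Extend it to a valuation ring $\caO$ of the algebraic closure $\ol F\subseteq K$. This defines a specialization map $p\mapsto p_s$ on $X(\ol F)$, and the degree of $p_s$ over $k(s)$ is at most that of $p$ over $F$.

If $Z_{n,s}$ is finite, then the proper scheme $Z_n$ is finite over a neighborhood of $s$. In particular $Z_n(K)=Z_n(\ol F)$. As $\caO$ is henselian, the base change of $Z_n$ to $\caO$ is a disjoint union of finite local schemes. Nakayama's lemma then gives, for every geometric point $p_0$ of $Z_{n,s}$,
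\begin{equation}\label{eq:lengths}
\sum_{p\in Z_n(K),\ p_s=p_0}e(p,n)\leq e(p_0,n)<\infty.
\end{equation}

\subsection{Two specializations}

Apply \eqref{eq:lengths} at any one closed point of $S$, and sum over $p_0$. For large $|n|$, the points $p_0$ lie in a fixed finite set, and the finite values of $e$ are bounded. So there is an integer $D$ such that $\#Z_n(K)\leq D$ for all large $|n|$. For these $n$, every point of $Z_n(K)$ has degree at most $D$ over $F$.

Now consider the closed points $s\in S$ at which $U_1,\dots,U_d$ take values in $\IZ$. They are Zariski dense. Their residue fields have bounded degree over $\IQ$, and $A_s$ has good reduction at all primes not dividing $N$. Reduction at a good place is injective on torsion of order prime to the residue characteristic. Using two rational primes that do not divide $N$, we thus find one integer $m\geq1$ that kills, for all these $s$, every torsion point of $A_s$ of degree at most $D$ over $k(s)$.

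We choose such an $s$ with two further properties.
\begin{enumerate}
\item[(a)] Every point of $X_s$ whose image in $A_s^2$ is killed by $m$ equals $z_s$ for some $z\in T$.
\item[(b)] For each $z\in T$, we have $e(z_s,n)\leq e(z,n)$ for all but finitely many $n$.
\end{enumerate}
Both hold on a dense open subset of $S$. For (a), the preimage of $A^2[m]$ in $X$ is supported on $T$ in the generic fiber, and hence over a dense open subset. For (b), the restriction of $e$ to $z\times\IA^1\cong\IA^1_S$ attains its minimum on a non-empty open set, and it suffices to take $s$ in the image of this set.

Finally, let $|n|$ be large and let $p\in Z_n(K)$. Then $p_s$ is a torsion point of degree at most $D$ over $k(s)$. By (a), we have $p_s=z_s$ for some $z=(x,y)\in T$. The torsion point $nf_1(x)-f_2(y)$ specializes to $0$. It is therefore $0$, as the residue characteristic is $0$. So $z\in Z_n(K)$. If $p\neq z$, then \eqref{eq:lengths} gives $e(z,n)<e(z_s,n)$, which contradicts (b). Hence $p\in T$. This proves Theorem \ref{thm:core}, and with it Theorem \ref{thm:main}. \qed

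\section{Disclosure of AI assistance}

This article, including its proofs, was produced by an AI system.

\end{document}
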